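# One-sided bifurcation supports and continuity of the global equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk and Ilyashenko proved that two families of vector fields on the sphere are weakly equivalent if their unperturbed fields are equivalent and the families are, compatibly, moderately equivalent near their large bifurcation supports. We strengthen this theorem in three ways.

- The support can be made smaller: limits of cycles and of *stable* separatrices suffice, and so do limits of cycles and of *unstable* separatrices.
- Continuity in the parameter is needed only on the skeleton of the unperturbed field.
- Under the original hypotheses, the global equivalence can be chosen continuous at $\varepsilon=0$ along the skeletons.

We also give an explicit support for which local moderate equivalence implies global moderate equivalence. Two counterexamples show that the intersection of the two one-sided supports is not a support, and that the original hypotheses do not imply global moderate equivalence.

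## 1. Introduction

### 1.1. Definitions

We follow [GI]. Let $\mathrm{Vect}^*$ be the set of $C^\infty$ vector fields on $S^2$ that have finitely many cycles (closed orbits) and satisfy a Łojasiewicz inequality $|v(x)|\ge c\,\mathrm{dist}(x,p)^k$ near each singular point $p$. A *family* $V=\{v_\varepsilon\}$ is a germ at $0\in\mathbb R^n$ of a smooth family of such fields.

An *equivalence* of two fields is a homeomorphism taking oriented orbits to oriented orbits. As in the proofs of [GI] and in [D], equivalences preserve the orientation of the sphere.

A *stable* (*unstable*) *separatrix* is an orbit that bounds a hyperbolic sector at its $\omega$-limit ($\alpha$-limit) point. Let $\Gamma(v)$ be the union of the singular points and cycles of $v$. The *skeleton* $S(v)$ is the union of $\Gamma(v)$ and all separatrices.

Let $A^s(V)$ be the set of limits of sequences $x_k$, where $x_k$ lies on a stable separatrix of $v_{\varepsilon_k}$ and $\varepsilon_k\to0$ (the value $\varepsilon_k=0$ is allowed). Define $A^u(V)$ and $A^p(V)$ in the same way from unstable separatrices and from cycles. These sets are closed and $v_0$-invariant. Put
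$$A=A^s\cup A^u\cup A^p,\qquad \Sigma(V)=S(v_0)\cup\partial A(V).$$

A *weak equivalence* of $V$ and $W$ over $h$ is a map $\mathbf H(\varepsilon,x)=(h(\varepsilon),H_\varepsilon(x))$. Here $h$ is a germ of a homeomorphism with $h(0)=0$, and $H_\varepsilon$ is an equivalence of $v_\varepsilon$ and $w_{h(\varepsilon)}$ on $S^2$. It is *moderate* if $\mathbf H$ is continuous at the points of $\{0\}\times\Sigma(V)$ and $\mathbf H^{-1}$ is continuous at the points of $\{0\}\times\Sigma(W)$.

Let $Z$ be a closed $v_0$-invariant set. We say that $V$ and $W$ are **matched near $Z$** if there are an equivalence $\hat H$ of $v_0$ and $w_0$ on $S^2$, an open set $U\supset Z$, and a map $\mathbf H=(h,H_\varepsilon)$, defined for $x\in U$ and with $h$ as above, such that:

- **(M1)** $H_\varepsilon$ is an equivalence of $v_\varepsilon|_U$ and $w_{h(\varepsilon)}|_{H_\varepsilon(U)}$, and $H_0=\hat H|_U$.
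- **(M2)** The image under $\mathbf H$ of every neighborhood of $\{0\}\times Z$ contains a neighborhood of $\{0\}\times\hat H(Z)$, and likewise for $\mathbf H^{-1}$.
- **(M3)** $\mathbf H$ and $\mathbf H^{-1}$ are continuous at those points of $\{0\}\times S(v_0)$ and $\{0\}\times S(w_0)$, respectively, that lie in their domains.

They are **moderately matched** if (M3) holds with the larger sets $\Sigma(V)$ and $\Sigma(W)$.

A *nest* is a maximal set of nested cycles with no singular points between them. A cycle is *non-interesting* if its nest contains an attracting or repelling cycle, or if one of the two discs complementary to the nest contains exactly one singular point and this point is hyperbolic. Hyperbolic sinks and sources are also non-interesting. All other limit sets are *interesting*.

The set $\mathrm{ELBS}(v_0)$ is the union of the non-hyperbolic singular points, the non-hyperbolic cycles, and the closure of the set of nonsingular points whose $\alpha$- and $\omega$-limit sets are both interesting. The *large bifurcation support* is
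$$\mathrm{LBS}(V)=\mathrm{ELBS}(v_0)\cap(\operatorname{Sing}v_0\cup A(V)).$$

### 1.2. The best previous result

Arnold's bifurcation support [AAIS] is too small to determine a bifurcation; see [GIS]. A sufficient set was found by Goncharuk and Ilyashenko.

**Theorem** ([GI, Main Theorem]). *If $V$ and $W$ are moderately matched near $\mathrm{LBS}(V)$ and $\hat H(\mathrm{LBS}(V))=\mathrm{LBS}(W)$, then $V$ and $W$ are weakly equivalent over $h$.*

They remark that the same holds for $\mathrm{ELBS}$, again with a weak conclusion. Any assignment $V\mapsto\Lambda(V)$ for which this statement holds is a large bifurcation support in their axiomatic sense. The theorem is used in this form in the recent papers [BI] and [D], and I know of no stronger general result. Moderate equivalence originates in [IKS]; see [GI2] for a comparison of the equivalence relations.

### 1.3. New results

For $X\subset S^2$, let $\Lambda[X]$ be the union of the non-hyperbolic singular points of $v_0$ and the closure of $(X\cap \mathrm{ELBS}(v_0))\setminus\operatorname{Sing}v_0$. Put
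$$\Lambda^0(V)=\Lambda[A^p],\qquad \Lambda^s(V)=\Lambda[A^p\cup A^s],\qquad \Lambda^u(V)=\Lambda[A^p\cup A^u].$$
A hyperbolic saddle in $\mathrm{ELBS}(v_0)$ has a separatrix in that set. Hence
$$\mathrm{LBS}(V)=\Lambda^s(V)\cup\Lambda^u(V).$$

**Theorem A.** *Let $V$ and $W$ be matched near $Z$, where*
$$\Lambda^s(V)\subset Z\subset \mathrm{ELBS}(v_0),\qquad \Lambda^0(W)\subset\hat H(Z).$$
*Then there is a weak equivalence of $V$ and $W$ over $h$ that equals $\hat H$ at $\varepsilon=0$. The same holds with $\Lambda^u$ in place of $\Lambda^s$. In particular, each of $\Lambda^s$ and $\Lambda^u$ is a large bifurcation support.*

The case $Z=\mathrm{LBS}(V)$ contains the theorem of [GI]. The new supports can be strictly smaller even for generic families.

* Suppose that the only degeneracy of $v_0$ is a weak attracting focus $p$, and that some saddle separatrices tend to it. Then $\mathrm{LBS}(V)$ contains these separatrices and their saddles, whereas $\Lambda^s(V)=\{p\}$.
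* Suppose that the only degeneracies are a parabolic cycle and a weak attracting focus, that the focus attracts the whole open disc bounded by the cycle, and that a saddle separatrix winds onto the cycle from outside. In a generic two-parameter unfolding this separatrix sweeps the disc when the cycle disappears. So $\mathrm{LBS}(V)$ contains the disc, whereas $\Lambda^s(V)$ consists of the cycle and the focus.

In both examples the degeneracies lie in a forward invariant disc without saddles, which no stable separatrix can meet.

The next theorem strengthens the conclusion. Let $M(v_0)$ be the union of the non-hyperbolic singular points and the closure of the set of nonsingular points neither of whose limit sets is a hyperbolic sink, a hyperbolic source or a hyperbolic cycle. It contains $\mathrm{ELBS}(v_0)$, with equality if all non-interesting cycles are hyperbolic.

**Theorem B.** *Let $V$ and $W$ be matched near $Z$, with $\Lambda^0(W)\subset \hat H(Z)$. In each case below there is a weak equivalence $\hat{\mathbf H}$ over $h$, equal to $\hat H$ at $\varepsilon=0$, with the stated property.*

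1. *If $Z=\mathrm{LBS}(V)$, then the restriction of $\hat{\mathbf H}$ to $\{(\varepsilon,x):x\in S(v_\varepsilon)\}$ and the inverse of this restriction are continuous at all points with $\varepsilon=0$.*
2. *If $Z=\mathrm{ELBS}(v_0)$, then the unrestricted maps $\hat{\mathbf H}$ and $\hat{\mathbf H}^{-1}$ are continuous at all points of $\{0\}\times S(v_0)$ and $\{0\}\times S(w_0)$, respectively.*
3. *If $Z=M(v_0)$ and the families are moderately matched, then $\hat{\mathbf H}$ is a moderate equivalence on the whole sphere.*

Thus the hypotheses of [GI] give global *moderate* equivalence whenever $\mathrm{LBS}(V)=\mathrm{ELBS}(v_0)$ and all non-interesting cycles are hyperbolic. The equality holds, for example, when $\mathrm{ELBS}(v_0)$ has empty interior.

The two obvious further strengthenings are false.

**Theorem C.** *There are one-parameter families $V,W$ with $v_0=w_0$ of each of the following kinds.*

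1. *They have the same set $\Lambda^s\cap\Lambda^u$ and coincide near it, but they are not weakly equivalent.*
2. *They have the same $\mathrm{LBS}$ and coincide near it, but no weak equivalence between them is continuous at all points of $\{0\}\times\operatorname{Sing}v_0$. In particular, they are not moderately equivalent.*

These two examples are not generic.

The proofs do not use the theorem of [GI] or the classification of phase portraits by graphs. We extend the local equivalence backwards along the stable separatrices, using the classical method of closed transversals. We then extend it to an arbitrary homeomorphism of the sphere and correct this homeomorphism along forward orbits.

## 2. Preliminaries

Let $S^s(v)$ be the union of $\Gamma(v)$ and the stable separatrices. We use the following standard facts about $v\in\mathrm{Vect}^*$. For (F1) see [DLA, Ch. 1] and [GI, §§2.1, 3.1].

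**(F1)** Each singular point is a topological sink or source, or has a finite sectorial decomposition. Each limit set is a singular point, a cycle, or a monodromic polycycle made of separatrix connections. The sets $S(v)$ and $S^s(v)$ are closed. The components of $S^2\setminus S(v)$ are called *canonical regions*. Each has the form $L\times\mathbb R$, where $L$ is a line or a circle and the orbits are the lines $\{y\}\times\mathbb R$. All points of a canonical region have the same $\alpha$-limit set and the same $\omega$-limit set.

**(F2)** If $x\notin S^s(v)$, then all points of some neighborhood of $x$ have the same $\omega$-limit set as $x$ and converge to it uniformly. This is seen from a closed transversal around the limit set, or from the models of parabolic and elliptic sectors. Hence the flow on $S^2\setminus S^s(v)$ is free and proper. Each component of this set therefore also has the form $L\times\mathbb R$, with $v=\partial_t$.

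**(F3)** On an attracting side of a cycle or polycycle $\omega$ there is a continuous map $(\theta,r)\mapsto\pi(\theta,r)$ from $(\mathbb R/\mathbb Z)\times[0,1)$ to $S^2$ with these properties. It maps $\{r=0\}$ onto $\omega$, it embeds $\{r>0\}$ as a one-sided neighborhood of $\omega$, and the orbits there are the spirals $\theta+\log r=\mathrm{const}$.

To construct $\pi$, cover this side by flow boxes and hyperbolic sectors. In each of them, parametrize the orbit arcs so that they converge uniformly to the boundary arc; in the model sector $xy=\mathrm{const}$ use the parameter $x-y$. Concatenate these arcs, and conjugate the return map to $r\mapsto r/e$.

**(F4)** Near a hyperbolic singular point or cycle of $v_0$ there are equivalences of $v_0$ with $v_\varepsilon$ that tend uniformly to the identity as $\varepsilon\to0$. This is local structural stability [ALGM].

We also use that an orbit on the sphere crosses a closed transversal at most once. In particular, no cycle crosses it.

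Write $S=S(v_0)$. A **cell** is a single point of $S$ or a canonical region of $v_0$.

A *repelling cap* is a closed disc or annulus with smooth boundary along which $v_0$ points strictly outwards. We require that a disc contain exactly one singular point, which is hyperbolic, and that an annulus contain none. Let $B^-$ be the union of all repelling caps. Let $B_h^-\subset B^-$ be the union of the basins of the hyperbolic sources and hyperbolic repelling cycles. Define $B^+$ and $B_h^+$ by reversing time.

**Lemma 1.**

(a) *The sets $B^\pm$ and $B_h^\pm$ are open, invariant unions of cells.*

(b) *A nonsingular point lies in $B^-\cup B^+$ if and only if one of its limit sets is non-interesting. Hence $\mathrm{ELBS}(v_0)\cap B^\pm$ consists of cycles, and all nonsingular points outside $B^-\cup B^+$ lie in $\mathrm{ELBS}(v_0)$.*

(c) *$A^u\cap B^-=A^s\cap B^+=\varnothing$, and $A^p\cap B^\pm\subset\Gamma(v_0)$.*

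*Proof.* (a) The flow takes caps to caps, and a repelling cap lies in the interior of its time-one image. So $B^-$ is open and invariant, and $x\in B^-$ if and only if $\alpha(x)\subset B^-$. The other sets are treated in the same way.

(b) All cycles in a cap belong to one nest, and an annular cap contains an attracting or repelling cycle. So all limit sets inside caps are non-interesting.

Conversely, a hyperbolic sink or source lies in a cap. Let $c$ be a non-interesting cycle. If its nest contains an attracting or repelling cycle, take a nearest one (possibly $c$ itself) and the closed annulus between it and $c$. All other cycles in this annulus are semi-stable. Otherwise take the closed disc bounded by $c$ whose only singular point is hyperbolic. In both cases a slight enlargement of this set is a cap.

(c) For small $\varepsilon$, a repelling cap is backward invariant for $v_\varepsilon$ and contains no singular point with a hyperbolic sector. So it meets no unstable separatrix. Attracting caps are symmetric.

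Finally, the orbit of a point of $B^\pm\setminus\Gamma(v_0)$ crosses a closed transversal. So do nearby orbits of nearby fields, which therefore are not cycles. ∎

## 3. Tame families

In Sections 3, 4 and 6, the families are matched near $Z$, with $\Lambda^0(V)\subset Z\subset M(v_0)$ and $\Lambda^0(W)\subset\hat H(Z)$. This holds in all cases of Theorems A and B.

Pull $W$ back by $(h,\hat H)$. Then $h=\mathrm{id}$, $H_0=\mathrm{id}$, and $v_0,w_0$ have the same oriented orbits and the same cells. The family $W$ is smooth in the transported smooth structure. Below, "fixed" means independent of $\varepsilon$, and all statements concern sufficiently small $\varepsilon$.

Put $Z'=Z\cup\Gamma(v_0)$. Singular points and cycles outside $Z$ are hyperbolic for both $v_0$ and $w_0$. By Lemma 1, applied to each family, $\Gamma(v_\varepsilon)$ and $\Gamma(w_\varepsilon)$ lie in any given neighborhood of $Z'$.

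For maps $H_\varepsilon$ defined on a fixed open set $U$, write $x\rightsquigarrow x'$ if $x\in U$ and there are $\varepsilon_k\to0$ and $x_k\to x$ with $H_{\varepsilon_k}(x_k)\to x'$.

**Definition.** Let $F\supset Z'$ be closed and invariant. A family $H_\varepsilon$ of equivalences from $v_\varepsilon$ to $w_\varepsilon$, defined on a fixed open set $U\supset F$ and with $H_0=\mathrm{id}$, is **tame near $F$** if:

- **(T1)** whenever $x\rightsquigarrow x'$, the points $x$ and $x'$ lie in the same cell;
- **(T2)** $H_\varepsilon(\Gamma(v_\varepsilon))=\Gamma(w_\varepsilon)$.

It is **moderate** if, in addition:

- **(T3)** whenever $x\rightsquigarrow x'$ and either $x\in\Sigma(V)$ or $x'\in\Sigma(W)$, we have $x=x'$.

Note that (T1) forces $x=x'$ if either point lies in $S$. By compactness it also gives:

> **(∗)** If $Q\subset U$ and $Q'\subset S^2$ are compact and no cell meets both, then $H_\varepsilon$ maps a fixed neighborhood of $Q$ outside a fixed neighborhood of $Q'$.

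**Lemma 2.** *There is a tame family near $Z'$ that tends uniformly to the identity near $Z'\setminus Z$. It is moderate if $V$ and $W$ are moderately matched.*

*Proof.* Take a compact neighborhood $N^+\subset U$ of $Z$ disjoint from $Z'\setminus Z$. By (M2), there is an open neighborhood $N\subset N^+$ of $Z$ such that $H_\varepsilon(N)$ lies in $N^+$ and contains a fixed neighborhood of $Z$. Discard the components of $N$ that miss $Z$. Each remaining component contains a component of $Z$, and so meets $S$.

Restrict $H_\varepsilon$ to $N$. If $x\rightsquigarrow x'$, then $x'\in U$. So (M3) gives $x=x'$ whenever one of the two points is in $S$. In the moderate case we get (T3) in the same way.

Now let $x\rightsquigarrow x'$ along a sequence $\varepsilon_k$, with $x$ in a canonical region $R$. We show that $x'\in R$. It suffices to find $z\rightsquigarrow z'\in R$ along a subsequence, with $z$ in the same component of $N\setminus S$ as $x$. Indeed, take a compact connected set $Q\subset N\setminus S$ with $x,z$ in its interior. For large $k$ the set $H_{\varepsilon_k}(Q)$ misses $S$, so it lies in one canonical region. This region contains both $x'$ and $z'$.

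Let $N_0$ be the component of $N$ containing $x$.

*Case 1: $N_0\cap S$ consists of singular points.* Then $N_0\setminus S$ is connected and lies in $R$. Take $z\notin S$ close to one of these singular points. By continuity at that point, every $z'$ with $z\rightsquigarrow z'$ lies in $N_0$, and hence in $N_0\setminus S\subset R$.

*Case 2: $N_0\cap S$ contains a nonsingular point.* Join $x$ to it by a path in $N_0$ avoiding the singular points. Let $a$ be the first point of $S$ on this path. In a flow box at $a$, the set $S$ is a closed union of orbit segments. So one side of the segment through $a$, say the left, lies locally in the component of $N\setminus S$ containing $x$. Let $\tau$ be a short transversal arc going from $a$ to the left.

In a flow box of $w_0$ at $a$, choose first integrals $I_\varepsilon\to I_0$ of $w_\varepsilon$ that increase to the left, with $I_0(a)=0$. Choose a closed disc $\Delta$ around $a$ so small that:

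- $\Delta\cap\{I_0>0\}\subset R$ and $\Delta\cap\{I_0=0\}\subset S$;
- $H_\varepsilon$ maps the other endpoint of $\tau$ outside $\Delta$.

The arc $H_\varepsilon(\tau)$ starts at $H_\varepsilon(a)\to a$. Since $H_\varepsilon$ preserves orientation, $I_\varepsilon$ increases along this arc until it first reaches $\partial\Delta$. In the limit we obtain $z\rightsquigarrow z'$ with $z\in\tau$, $z'\in\partial\Delta$ and $I_0(z')\ge0$. If $z$ or $z'$ were in $S$, then $z'=z=a$, which is false. So $z\ne a$ and $z'\in R$, as required.

This proves (T1) on $N$. Near each singular point or cycle outside $Z$, apply (F4) to both families to get equivalences $H_\varepsilon\to\mathrm{id}$ from $v_\varepsilon$ to $w_\varepsilon$. Take their domains so small that domains and images miss $N^+$ and one another. The domain and the image of the combined map contain a fixed neighborhood of $Z'$, which gives (T2). ∎

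**Lemma 3.** *If $H_\varepsilon$ is tame near $F$, then there are orientation-preserving homeomorphisms $G_\varepsilon$ of $S^2$ that coincide with $H_\varepsilon$ on a fixed neighborhood of $F$.*

*Proof.* Each component $F_i$ of $F$ contains a singular point or a cycle, so there are finitely many. The components of $S^2\setminus F_i$ are open discs. Hence we can choose disjoint compact connected neighborhoods $N_i\subset U$ of the $F_i$ of the following form: $N_i$ is the sphere minus finitely many open Jordan discs, whose closures lie in *different* components of $S^2\setminus F_i$. For such a disc $\Delta$, let $\Delta'$ be the complementary disc of $H_\varepsilon(N_i)$ bounded by $H_\varepsilon(\partial\Delta)$.

We claim that for $j\neq i$, if $N_j\not\subset\Delta$ then $H_\varepsilon(N_j)\not\subset\Delta'$.

Let $Y$ be the union of $F_i$, $S$, and the canonical regions that miss $F_i$. By (F1), its complement is a disjoint union of open discs. So $Y$ is a continuum, by Alexander duality. Take $p\in F_j\cap S$, and let $Y_0$ be the closure of the component of $Y\setminus F_i$ containing $p$.

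By the boundary bumping theorem for continua, $Y_0$ contains a point $q\in F_i$. All such points lie in $S$, because a canonical region meeting $F_i$ is open and misses $Y\setminus F_i$. Thus $Y_0$ is a compact connected union of cells.

The set $Y_0\setminus F_i$ lies in the component of $S^2\setminus F_i$ containing $N_j$, so $Y_0$ misses $\partial\Delta$. By (∗), $H_\varepsilon(\partial\Delta)$ misses a fixed connected neighborhood of $Y_0$. This neighborhood contains $H_\varepsilon(p)$ and $H_\varepsilon(q)$. Since $H_\varepsilon(q)\notin\Delta'$, also $H_\varepsilon(p)\notin\Delta'$. This proves the claim.

Consequently, $N_j\subset\Delta$ implies $H_\varepsilon(N_j)\subset\Delta'$. Each component of $S^2\setminus\bigcup N_i$ is a sphere with $m$ holes, of the form $\Delta_1\cap\dots\cap\Delta_m$. By the implication just proved, $\Delta'_1\cap\dots\cap\Delta'_m$ is also a sphere with $m$ holes.

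The map $H_\varepsilon$ between their boundaries preserves the boundary orientations. By the Schoenflies theorem and the classification of surfaces, it extends to a homeomorphism between them. The resulting map of $S^2$ is a local homeomorphism, and hence a homeomorphism. ∎

## 4. Extension along a repelling basin

**Proposition 4.** *Let $H_\varepsilon$ be tame near $F$. Let $c\subset B^-$ be a source, a repelling cycle or a semi-stable cycle such that $F\setminus c$ is closed. Put $\Omega=\{x\notin c:\alpha(x)=c\}$, and let $F^+$ be a closed invariant set with*
$$F\cup(S\cap\Omega)\subset F^+\subset F\cup\Omega .$$
*Then there is a tame family near $F^+$ that coincides with $H_\varepsilon$ near $F\setminus c$.*

*The new family is moderate if $H_\varepsilon$ is moderate, $c$ is hyperbolic, $H_\varepsilon\to\mathrm{id}$ uniformly near $c$, and $F^+\cap\Omega$ is a union of cells containing $(\Sigma(V)\cup\Sigma(W))\cap\Omega$.*

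*Proof.* The set $\Omega$ is an open union of cells disjoint from $F$. Shrink $U$ to a disjoint union of open neighborhoods $U_c\supset c$ and $U_*\supset F\setminus c$.

Let $D\subset U_c$ be a small closed disc or thin closed annulus around $c$, bounded by smooth closed transversals of $v_0$. Let $C$ be the union of the one or two circles of $\partial D$ along which the field points outwards. If $c$ is a cycle, choose an angular coordinate $\theta\in\mathbb R/\mathbb Z$ on $D$, and rescale time so that $\dot\theta=1$ on $D$ for all $v_\varepsilon$. Denote the flows of $v_\varepsilon$ and $w_\varepsilon$ by $\varphi_\varepsilon^t$ and $\psi_\varepsilon^t$.

Choose similar circles $C'$ for $w_0$. For $y\in C$, let $y'\in C'$ be the point on the $v_0$-orbit of $y$. We use the coordinates
$$(y,t)=\varphi_\varepsilon^t(y),\qquad [y,t]=\psi_\varepsilon^t(y'),\qquad y\in C,\ t\in\mathbb R .$$
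Both are injective, and both converge on compact subsets of $\Omega$ as $\varepsilon\to0$. Let $\Omega_\varepsilon$ be the set of all points $(y,t)$, so that $\Omega_0=\Omega$. Products such as $J\times[a,b]$ refer to the first coordinate system.

**Step 1: a correspondence between orbits.** The compact set $X=F^+\cap C$ contains the finite set $S\cap C$. If a circle of $C$ misses $S$ and meets $X$, add its canonical region to $F^+$, and hence the circle to $X$. By (F2), $F^+$ stays closed.

For $\varepsilon=0$, the sets $X\times\{t\}$ accumulate as $t\to+\infty$ only on $F^+\setminus(\Omega\cup c)=F\setminus c$. Fix $T>0$ such that $X\times[T,\infty)\subset U_*$ for $\varepsilon=0$. By (∗), the formula
$$H_\varepsilon(y,T)=[f_\varepsilon(y),b_\varepsilon(y)]\tag{1}$$
defines continuous maps on a fixed neighborhood of $X$, with $b_\varepsilon$ uniformly bounded.

The maps $f_\varepsilon$ are locally strictly increasing, and $f_0=\mathrm{id}$. They satisfy (T1), where the cells of $C$ are the points of $S\cap C$ and the components of $C\setminus S$. After shrinking the neighborhood of $X$, we extend them to homeomorphisms of $C$ with the same properties. We treat each circle separately.

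If the circle misses $X$, put $f_\varepsilon=\mathrm{id}$ on it. If it lies in $X$, then $f_\varepsilon$ is a covering. It is the projection of an embedded circle in an annulus, so it has degree one.

Otherwise the circle meets $S$. Cover its intersection with $X$ by finitely many disjoint closed arcs (possibly points) that have endpoints in $X$ and lie in the domain of $f_\varepsilon$. Call the complementary arcs *gaps*.

Suppose that the closure of a gap lies in one cell. By (F2), the flow carries it into $U_*$ at some time $T'\ge T$. Formula (1) with $T'$ in place of $T$ then extends $f_\varepsilon$ over this gap. The two definitions agree near its endpoints, because there the orbit segments between times $T$ and $T'$ lie in $U_*$.

To fill the other gaps, pass to the universal cover of the circle. Near a point of $S$, take the lift of $f_\varepsilon$ that is close to the identity. Away from $S$, take the lift that preserves the lifted cells. By monotonicity these choices agree on the overlaps. They define a lift $\tilde f_\varepsilon$ that commutes with deck transformations and satisfies (T1) for the lifted cells.

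The endpoints $y_1<y_2$ of a remaining gap lie in different lifted cells. So there is a fixed small $\eta>0$ with $\tilde f_\varepsilon(y_1+\eta)<\tilde f_\varepsilon(y_2-\eta)$. Interpolate affinely on $[y_1+\eta,y_2-\eta]$. This interval lies in one open cell, and its image stays in a compact subset of that cell. Hence (T1) is preserved, and $f_\varepsilon$ is now a homeomorphism of $C$.

**Step 2: adjusting the equivalence near $c$.** Let $k_\varepsilon(y)$ be the first coordinate of $H_\varepsilon(y,0)$ in the system $[\,\cdot,\cdot\,]$. As above, $k_\varepsilon$ is a homeomorphism of $C$ satisfying (T1). So is $g_\varepsilon=k_\varepsilon^{-1}f_\varepsilon$, and $g_0=\mathrm{id}$.

If $c$ is a source, put $\delta_\varepsilon=0$. If $c$ is a cycle, parametrize each circle of $C$ by $\mathbb R/\mathbb Z$ so that $\theta$ has degree one on it, and let $\tilde\theta$ be a lift of $\theta$. Take the lift $\tilde g_\varepsilon$ with translation number in $(-\frac12,\frac12]$, so that $|\tilde g_\varepsilon(y)-y|<2$. Put
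$$\delta_\varepsilon(y)=\tilde\theta(y)-\tilde\theta(\tilde g_\varepsilon(y)).$$

The functions $\delta_\varepsilon$ are uniformly bounded. Moreover:

> **(∗∗)** Suppose that $g_\varepsilon$ or $g_\varepsilon^{-1}$ is jointly continuous at $\varepsilon=0$ and the point $y$. If $\varepsilon_k\to0$, $y_k\to y$ and $g_{\varepsilon_k}(y_k)\to y$, then $\delta_{\varepsilon_k}(y_k)\to0$.

Indeed, along a subsequence, $\tilde g_{\varepsilon_k}(y_k)-y_k$ tends to an integer $n$. By joint continuity, every fixed iterate of $\tilde g_{\varepsilon_k}-n$ (respectively, of its inverse) moves $y$ by $o(1)$. Hence the translation numbers tend to $n$, and so $n=0$.

Define
$$\Theta_\varepsilon(y,t)=(g_\varepsilon(y),\,t+\delta_\varepsilon(y))\ \text{ on }\Omega_\varepsilon,\qquad \Theta_\varepsilon=\mathrm{id}\ \text{ on }D\setminus\Omega_\varepsilon.$$
We claim that, on a fixed neighborhood of $c$, these maps are self-equivalences of $v_\varepsilon$ satisfying (T1). At points of $\Omega$, property (T1) follows from the formula and (∗∗).

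If $c$ is a source, then $D\setminus\Omega_\varepsilon$ is the hyperbolic source of $v_\varepsilon$. A point $(y,t)$ is close to it exactly when $-t$ is large, uniformly in $\varepsilon$. This proves the claim for a source.

Let $c$ be a cycle, and let $z=(y,t)$ be near $c$. The map $\Theta_\varepsilon$ preserves the lifted angle $\tilde\theta(y)+t$. In the universal cover of $D$, the orbit of $\tilde g_\varepsilon(y)$ runs between the orbits of $y-2$ and $y+2$. Therefore
$$\Theta_\varepsilon(z)\text{ lies on the segment of }\{\theta=\theta(z)\}\text{ between }\varphi_\varepsilon^{-2}(z)\text{ and }\varphi_\varepsilon^{2}(z).\tag{2}$$
The boundary of $\Omega_\varepsilon$ in $D$ is empty or consists of cycles of period one. So (2) shows that each $\Theta_\varepsilon$ is continuous near $c$. It also gives (T1) at the points of $c$.

It remains to consider the attracting side of a semi-stable $c$. Since $c\subset B^-$, Lemma 1(c) shows that no separatrix tends to $c$ from this side. So this side lies in one canonical region, and (2) gives (T1) there. The claim is proved.

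Choose a smaller neighborhood $D_1$ of $c$, of the same kind as $D$, on which the claim holds and $\Theta_\varepsilon(D_1)\subset D$. Then $H_\varepsilon\Theta_\varepsilon$ is an equivalence on $D_1$ satisfying (T1). On $D_1\cap\Omega_\varepsilon$ it sends the orbit labelled $y$ into the orbit labelled $k_\varepsilon g_\varepsilon(y)=f_\varepsilon(y)$.

**Step 3: joining the two maps.** For large $T_1$ we have $C\times\{-T_1\}\subset\operatorname{int}D_1$, and we can write
$$H_\varepsilon\Theta_\varepsilon(y,-T_1)=[f_\varepsilon(y),a_\varepsilon(y)].$$
These points are arbitrarily close to $c$ when $T_1$ is large and $\varepsilon$ is small. Since $b_\varepsilon$ is bounded, we can fix $T_1$ so that $a_\varepsilon<b_\varepsilon$.

At $\varepsilon=0$, write the identity map as $(y,t)\mapsto[y,\tau_0(y,t)]$. Let $\ell_{\varepsilon,y}$ be the increasing affine map from the interval with endpoints $a_0(y),b_0(y)$ onto the interval with endpoints $a_\varepsilon(y),b_\varepsilon(y)$.

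Let $J$ be a small compact neighborhood of $X$ in $C$. Define the new map by
$$\begin{cases}
H_\varepsilon\Theta_\varepsilon &\text{on } P_1=D_1\setminus\big(C\times(-T_1,\infty)\big),\\
(y,t)\mapsto[f_\varepsilon(y),\ell_{\varepsilon,y}(\tau_0(y,t))]&\text{on } P_2=J\times[-T_1,T],\\
H_\varepsilon&\text{on } P_3=(J\times[T,T_2])\cup N_* .
\end{cases}$$

Here $N_*$ and $T_2$ are chosen as follows. The set $P_2$ and its image lie in a fixed compact set $Q\subset\Omega$. By (∗), there is a compact neighborhood $N_*\subset U_*$ of $F\setminus c$ such that $N_*$ and $H_\varepsilon(N_*)$ miss $Q$. Take $T_2>T$ with $X\times[T_2,\infty)\subset\operatorname{int}N_*$ for $\varepsilon=0$. Finally, shrink $J$ so that $J\times[T,T_2]\subset U_*$.

The formulas agree where the pieces meet, and $P_1\cup P_2\cup P_3$ contains a fixed neighborhood of $F^+$. The map is injective on each piece. It is injective on their union for the following reasons.

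* The images of $P_1$ and $P_3$ lie in the disjoint sets $H_\varepsilon(U_c)$ and $H_\varepsilon(U_*)$.
* The images of $P_2$ and $N_*$ are disjoint by the choice of $N_*$.
* On $(P_1\cap\Omega_\varepsilon)\cup(J\times[-T_1,T_2])$ the map has the form $(y,t)\mapsto[f_\varepsilon(y),\tau]$, with $\tau$ strictly increasing in $t$.
* The forward orbit of a point of $P_1\setminus\Omega_\varepsilon$ stays in $D$, so the forward orbit of its image stays in $H_\varepsilon(D)$. Forward orbits starting in the image of $P_2$ reach $H_\varepsilon(U_*)$.

By invariance of domain, the new map is an equivalence on a fixed open neighborhood of $F^+$. It is the identity for $\varepsilon=0$. It equals $H_\varepsilon$ on $\Gamma(v_\varepsilon)$, because this set misses $\Omega_\varepsilon$. So (T2) holds.

Property (T1) remains to be checked on $P_2$. Off $S$ it follows from (T1) for $f_\varepsilon$ and the boundedness of $a_\varepsilon,b_\varepsilon$. At $y\in S\cap C$ the maps $f_\varepsilon,a_\varepsilon,b_\varepsilon$ are jointly continuous at $\varepsilon=0$, by (T1) for $H_\varepsilon$ and $H_\varepsilon\Theta_\varepsilon$. This gives (T1) on $S$.

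**The moderate case.** The sets $\Sigma(V)$ and $\Sigma(W)$ are invariant, so (1) shows that $f_\varepsilon$ satisfies (T3) near $X$. The set $C\setminus X$ consists of cells that miss both sets, so (T3) is vacuous there.

Since $k_\varepsilon\to\mathrm{id}$, the maps $g_\varepsilon$ satisfy (T3). By (∗∗), so do $\Theta_\varepsilon$ and $H_\varepsilon\Theta_\varepsilon$. Hence, along any sequence in $P_2$ to which (T3) applies, $f_\varepsilon,a_\varepsilon,b_\varepsilon$ converge to their values at $\varepsilon=0$. This proves (T3) for the new family. ∎

**Corollary 5.** *Let $B$ be $B^-$ or $B_h^-$. Let $H_\varepsilon$ be tame near $F$, where $F\cap B\subset\Gamma(v_0)$. Let $F^+$ be a closed invariant set with*
$$F\cup(S\cap B)\subset F^+\subset F\cup B .$$
*Then there is a tame family near $F^+$ that coincides with $H_\varepsilon$ near $F\setminus B$.*

*If $B=B_h^-$, the new family is moderate provided that $H_\varepsilon$ is moderate, $H_\varepsilon\to\mathrm{id}$ uniformly near $F\cap B$, and $F^+\cap B$ is a union of cells containing $(\Sigma(V)\cup\Sigma(W))\cap B$.*

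*The same statements hold for $B^+$ and $B_h^+$.*

*Proof.* List the sources, repelling cycles and semi-stable cycles in $B$ as $c_1,\dots,c_m$, so that a non-periodic orbit can go from $c_i$ to $c_j$ only if $i>j$. This is possible because each such orbit crosses a closed transversal, which excludes closed chains.

Let $\Omega_i$ be the set $\Omega$ of Proposition 4 for $c_i$. These open sets partition $B\setminus\Gamma(v_0)$. The sets
$$F_j=F^+\setminus\bigcup_{i>j}\Omega_i$$
are closed and invariant, with $F_0=F$ and $F_m=F^+$.

A punctured neighborhood of $c_j$ lies in $\bigcup_{i\ge j}\Omega_i$, so $F_{j-1}\setminus c_j$ is closed. Apply Proposition 4 successively to the pairs $F_{j-1}\subset F_j$. For $B^+$ and $B_h^+$, reverse time. ∎

## 5. Correcting a homeomorphism away from the stable separatrices

**Lemma 6.** *Let $v,w\in\mathrm{Vect}^*$, and let $G$ be an orientation-preserving homeomorphism of $S^2$ with $G(\Gamma(v))=\Gamma(w)$. Suppose that $G$ is an equivalence outside a compact set $E\subset S^2\setminus S^s(v)$. Then, for every open $v$-invariant set $O\supset E$, there is an equivalence of $v$ and $w$ on $S^2$ that coincides with $G$ outside $O$.*

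*Proof.* Pull $w$ back by $G$, so that $v$ and $w$ have the same oriented orbits off $E$. The set $S^s(v)$ is then invariant for both flows, and so is each component of its complement. Only finitely many components meet $E$. For each such component $P$, we construct an equivalence $\Phi:P\to P$ that is the identity outside $O$ and extends continuously by the identity to $S^2$.

By (F2), $P=L\times\mathbb R$ with $v=\partial_t$, and all points of $P$ have the same $\omega$-limit set $\omega$. Let $L_0\subset L$ be the projection of the compact set $E\cap P$. Choose $a$ with $E\cap P\subset L_0\times(-a,a)$. Choose a compact neighborhood $L_1$ of $L_0$ with $L_1\times\mathbb R\subset O$.

The set $L_0\times\mathbb R$ is $w$-invariant, and $P$ contains no singular points or cycles of $w$. By the Poincaré–Bendixson theorem, no half-orbit of $w$ stays in $L_0\times[-a,a]$. So each $w$-orbit in $P$ crosses $\{t=-a\}$ once and then $\{t=a\}$ once. The resulting holonomy $f:L\to L$ is an orientation-preserving homeomorphism, equal to the identity off $L_0$.

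For $t\le-a$, put $\Phi=\mathrm{id}$. Map each segment $\{y\}\times[-a,a]$ onto the $w$-arc from $(y,-a)$ to $(f(y),a)$, proportionally to time. For $y\notin L_0$ this only reparametrizes the segment. Interpolate these reparametrizations with the identity, using a cutoff function of $y$ that equals one near $L_0$ and vanishes off $L_1$.

It remains to define $\Phi$ for $t\ge a$. If $\omega$ is a point, put $\Phi(y,t)=(f(y),t)$.

Otherwise use (F3). It identifies $L$ with an open subset of the circle of spirals, which has the coordinate $y=\theta+\log r \pmod 1$. Extend $f$ by the identity to this circle. Take a lift $\tilde f$ that fixes the lifts of all points outside $L_0$. For $t\ge b$, where $b$ is large, and $y\in L_1$, put
$$\Phi(\theta,r)=\big(\theta,\;r\,e^{\tilde f(y)-y}\big).$$
This sends the orbit $y$ to the orbit $f(y)$, and it is the identity for $y\notin L_0$. For $a\le t\le b$, interpolate affinely in the time coordinate. Off $L_1$, put $\Phi=\mathrm{id}$.

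In both cases $\Phi$ is an equivalence of $P$ onto itself, equal to the identity outside $L_1\times[-a,\infty)$. Moreover,
$$\operatorname{dist}\big(\Phi(y,t),(y,t)\big)\to0\quad\text{as }t\to+\infty,\text{ uniformly in }y\in L_1 .$$
In the first case this follows from (F2). In the second it follows from the uniform continuity of $\pi$ near $\{r=0\}$. Hence $\Phi$ extends by the identity to a homeomorphism of the sphere. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** By Lemma 1, $Z'\cap B^-\subset\Gamma(v_0)$.

A nonsingular point of $A^s(V)\setminus B^-$ lies outside $B^+$ as well. It therefore lies in $\mathrm{ELBS}(v_0)$, and so in $\Lambda^s(V)\subset Z$. Also, every separatrix of $v_0$ in $B^-$ is stable. Hence the closed invariant set $F^+=Z'\cup A^s(V)$ satisfies
$$Z'\cup(S\cap B^-)\subset F^+\subset Z'\cup B^- .$$

Lemma 2 and Corollary 5 give a tame family near $F^+$. By Lemma 3, it coincides on a fixed open neighborhood $N$ of $F^+$ with homeomorphisms $G_\varepsilon$ of the sphere.

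For small $\varepsilon$ we have $S^s(v_\varepsilon)\subset N$, and $G_\varepsilon(\Gamma(v_\varepsilon))=\Gamma(w_\varepsilon)$ by (T2). Lemma 6 with $E=S^2\setminus N$ gives an equivalence of $v_\varepsilon$ and $w_\varepsilon$. For $\varepsilon=0$ take the identity.

The statement for $\Lambda^u$ follows by reversing time. ∎

**Proof of Theorem B.** Let $\mathcal B^\pm=B^\pm$ in cases 1 and 2, and $\mathcal B^\pm=B_h^\pm$ in case 3. In all three cases,
$$Z'\cap\mathcal B^\pm\subset\Gamma(v_0),\qquad S\cup A(V)\subset Z'\cup\mathcal B^-\cup\mathcal B^+ .$$
Since $\mathcal B^\pm$ are open unions of cells, their boundaries lie in $S$. It follows that the invariant sets
$$F_1=Z'\cup(\mathcal B^-\setminus\mathcal B^+),\qquad F_2=Z'\cup\mathcal B^-\cup\mathcal B^+$$
are closed.

By Lemma 1(c), no separatrix meets $\mathcal B^-\cap\mathcal B^+$, so $S\cap\mathcal B^-\subset F_1$. Also $F_1\cap\mathcal B^+\subset\Gamma(v_0)$. Starting from Lemma 2, apply Corollary 5 first to $Z'\subset F_1$ with $\mathcal B^-$, and then to $F_1\subset F_2$ with $\mathcal B^+$. We obtain a tame family near $F_2$.

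*Case 1.* For small $\varepsilon$, the whole skeleton $S(v_\varepsilon)$ lies in any given neighborhood of $F_2$. Apply Lemma 3, and then Lemma 6 with $O=S^2\setminus S(v_\varepsilon)$. For $\varepsilon=0$ take the identity. The resulting equivalences agree with the tame family on $S(v_\varepsilon)$, and they map $S(v_\varepsilon)$ onto $S(w_\varepsilon)$. Property (T1) gives both continuity statements.

*Case 2.* Here $F_2=S^2$, so the tame family is itself a weak equivalence on the sphere. Property (T1) gives both continuity statements.

*Case 3.* Again $F_2=S^2$. We check the conditions for moderateness in the two applications of Corollary 5.

The hyperbolic sources, sinks and cycles of $v_0$ lie outside $Z$. So they are also hyperbolic for $w_0$, and the family of Lemma 2 tends to the identity near them. The first application does not change the family near the attractors.

By Lemma 1(c), applied to both $V$ and $W$, the sets $\Sigma(V)$ and $\Sigma(W)$ miss $B_h^-\cap B_h^+$. Hence their intersections with $B_h^-$ lie in the union of cells $F_1\cap B_h^-=B_h^-\setminus B_h^+$. In the second application, $F_2\cap B_h^+$ is all of $B_h^+$. So the final family satisfies (T3) on $S^2$; that is, it is a moderate equivalence. ∎

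## 7. Proof of Theorem C

### 7.1. Building blocks

Let $0\le\chi\le1$ be a smooth compactly supported function on $\mathbb R^2$ that is even in each variable and equals $1$ on $[-2\rho,2\rho]^2$. Put
$$X_\varepsilon=\chi\cdot\big((x^2+y^2+\varepsilon^8)\,\partial_x+y(2x-\varepsilon^2)\,\partial_y\big)+(1-\chi)\,\partial_x .$$
The $x$-component is positive, except at the origin when $\varepsilon=0$. The Łojasiewicz inequality holds there.

In the coordinates $p=x+y$, $q=x-y$, the field $X_0$ near the origin is $\dot p=p^2$, $\dot q=q^2$. It has two parabolic sectors $|y|<|x|$ and two hyperbolic sectors.

By symmetry, the two stable separatrices arrive along lines $y=\pm\kappa$, and the two unstable separatrices leave along the same lines. Orbits arriving with $|y|<\kappa$ tend to the origin. Orbits arriving with $|y|>\kappa$ leave at the level at which they arrived.

For $\varepsilon\ne0$, let $g_\varepsilon$ be the holonomy from left to right. It is increasing and odd. Locally uniformly in $y$,
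$$g_\varepsilon(y)\to y\quad(|y|>\kappa),\qquad g_\varepsilon(y)=O(e^{-1/\varepsilon^2})\quad(|y|<\kappa).\tag{3}$$

The first statement is continuous dependence on the parameter. For the second, put $Q=x^2-y^2+\varepsilon^8$. Where $\chi=1$, direct computation gives
$$\dot Q=2xQ+2\varepsilon^2y^2,\qquad \frac{d}{dx}\log\frac{|y|}{Q}=-\frac{\varepsilon^2}{Q}.$$
An orbit arriving with $|y|<\kappa$ reaches $x=-\rho$ with $Q$ bounded below by a positive constant. By the first identity, $Q$ stays positive, so the orbit remains in the square until $x=\rho$.

Since $Q\le x^2+\varepsilon^8$, the second identity shows that $\log(|y|/Q)$ decreases by at least
$$2\varepsilon^{-2}\arctan(\rho/\varepsilon^4)\ge\varepsilon^{-2}.$$
The rest of the passage is regular and preserves the axis. This proves (3).

After an odd diffeomorphism of the $y$-axis, we may assume that $\kappa=1$ and that the block is supported in $|y|<2$. We use three kinds of blocks.

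* A **funnel** $(m,r)$ is the copy of this block under $y\mapsto m+ry$.
* A **fan** $(m,r)$ is the mirror image of that funnel under $(x,t)\mapsto(-x,-t)$. Its holonomy is the inverse of the funnel's. By (3), it sends $m\pm(1+o(1))\varepsilon^2$ to $m\pm r+o(1)$.
* An upward or downward **shift** at level $m$ is a field $\partial_x\pm\varepsilon^2\beta\,\partial_y$. Here $\beta$ is a bump function with small support, chosen so that the holonomy near $m$ is $y\mapsto y\pm\varepsilon^2$.

We insert blocks into a flow box of a gradient-like field with hyperbolic singular points. The box is chosen so that orbits leaving it never return, and its coordinates and time are rescaled to make room for the blocks. The resulting fields have no cycles and belong to $\mathrm{Vect}^*$.

### 7.2. Proof of part 1

Take a gradient-like field with two sources, two sinks $q_1,q_2$ and two saddles $\sigma_1,\sigma_2$, arranged as follows. The unstable separatrices of $\sigma_2$ go to $q_1$ and $q_2$. Those of $\sigma_1$ go to $q_1$ and $\sigma_2$. Such a field is obtained from the gradient flow of $x^2+2y^2+3z^2$ on the sphere by sliding an unstable separatrix of one saddle onto a stable separatrix of the other.

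Take a thin flow box around an arc of the connection, meeting no other separatrix, with the connection at level $y=0$. Orbits leaving it with $y>0$ go to one sink, and those with $y<0$ go to the other. Insert four columns of blocks, from left to right:
$$\text{fan }(0,2);\qquad\text{two funnels }(\pm2,1);\qquad\text{two fans }(\pm2,1);\qquad\text{funnel }(0,2).$$

Number the gaps before, between and after the columns $0,\dots,4$. Insert shifts at level $0$ in gaps $0$ and $4$, and at levels $\pm2$ in gap $2$. All shifts are upward in $V$ and downward in $W$. Thus $v_0=w_0$.

For $\varepsilon\neq0$, only two separatrices meet the box: an unstable separatrix of $\sigma_1$ and a stable separatrix of $\sigma_2$. By §7.1, their limiting levels in gaps $0,\dots,4$ for the family $V$ are, respectively,
$$(0,2,2,3,3)\qquad\text{and}\qquad(-3,-3,-2,-2,0).$$
For $W$ the signs are reversed. Adding the separatrices of $v_0$, we get the following levels.

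| gap | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $A^u(V)$ | $0$ | $\pm2$ | $\pm1,\pm3,\ 2$ | $\pm1,\pm3$ | $\pm2,\pm3$ |
| $A^s(V)$ | $\pm2,\pm3$ | $\pm1,\pm3$ | $\pm1,\pm3,\ -2$ | $\pm2$ | $0$ |

The table for $W$ differs only by exchanging $2$ and $-2$ in gap $2$. The separatrices that miss the box have a hyperbolic sink or source as a limit set, so they lie outside $\mathrm{ELBS}(v_0)$.

Hence, for both families, $\Lambda^s\cap\Lambda^u$ consists of the six degenerate singular points and the four connections at levels $\pm1,\pm3$ in gap $2$. The shifts are supported away from this set, so $V$ and $W$ coincide near it.

For $\varepsilon\ne0$, the unstable separatrix of $\sigma_1$ leaves the box near level $3$ in $V$ and near level $-3$ in $W$. So in one family both unstable separatrices of $\sigma_1$ go to the same sink. In the other, each saddle sends its unstable separatrices to different sinks. Thus $v_\varepsilon$ is not equivalent to $w_\delta$ for any small nonzero $\varepsilon$ and $\delta$. ∎

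### 7.3. Proof of part 2

Start with a north–south field. By a *fake saddle* we mean the block $\big(\chi\cdot(x^2+y^2+\varepsilon^2)+1-\chi\big)\partial_x$. Along the axis $y=0$ of a flow box insert, from left to right,
$$\text{a fake saddle};\qquad\text{a funnel }(0,1);\qquad\text{a fan }(0,1);\qquad\text{a fake saddle}.$$
This is the family $V$. To get $W$, add an upward shift at level $0$ between the funnel and the fan.

We have $v_0=w_0$. For $\varepsilon\ne0$, neither family has separatrices or cycles. So $\mathrm{LBS}(V)=\mathrm{LBS}(W)\subset S(v_0)$. Between the funnel and the fan, $S(v_0)$ occupies only the levels $\pm1$. Hence the families coincide near their common support.

For $\varepsilon\ne0$, the axis is an orbit of $v_\varepsilon$ through all four degenerate singular points of $v_0$. Any self-equivalence of $v_0$ permutes these four points. If a weak equivalence were continuous at them, the images of the axis would be orbits of $w_{h(\varepsilon)}$ passing within $o(1)$ of all four.

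But an orbit of $w_\delta$, $\delta\neq0$, that passes near the first fake saddle leaves the funnel at level $O(e^{-1/\delta^2})$. It enters the fan at level $(1+o(1))\delta^2$ and leaves it at level $1+o(1)$. So it stays away from the last fake saddle, a contradiction. ∎
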